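# A short proof that adaption and randomization gain at most a factor of order n on convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieg, Novak and Ullrich proved that, for a linear problem on a convex set, affine algorithms with $2n-1$ measurements are within a factor $27n$ of adaptive and randomized algorithms with $n$ measurements. For Hilbert targets their factor is $\frac{27}{2}\sqrt n$. We give a short, self-contained proof, with the factors $26n$ and $13\sqrt n$. The lower bound for algorithms comes from one integration by parts, which covers both randomized algorithms and nonmeasurable deterministic ones.

## 1. Setting and result

Let $X$ and $Y$ be real Banach spaces, let $S\colon X\to Y$ be a bounded linear operator, and let $F\subset X$ be nonempty and convex with $S(F)$ bounded.

A *deterministic algorithm with $n$ measurements* is a map $A\colon X\to Y$ of the form
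$$
A(f)=\varphi(s_1,\dots,s_n),\qquad s_i=\psi_i(s_1,\dots,s_{i-1})(f),
$$
where $\psi_i\colon\mathbb R^{i-1}\to X'$ and $\varphi\colon\mathbb R^n\to Y$ are arbitrary maps. For $n=0$ it is a constant. It is *nonadaptive* if all $\psi_i$ are constant, and *affine* if in addition $\varphi$ is affine. Its error is $\sup_{f\in F}\|Sf-A(f)\|$. The infimal errors of deterministic, nonadaptive and affine algorithms are denoted by
$$
e_n^{\rm ada}\le e_n^{\rm non}\le a_n .
$$

A *randomized algorithm with $n$ measurements* is a family $(A_\omega)$ of such deterministic algorithms, indexed by a probability space. We require only that $\|Sf-A_\omega(f)\|$ be jointly measurable in $(\omega,f)$ when $f$ ranges over any finite-dimensional affine subspace, equipped with its Borel sets. This includes all randomized algorithms admitted in [7]. The error is $\sup_{f\in F}\mathbb E\|Sf-A_\omega(f)\|$, and its infimum is $e_n^{\rm ran}$. We write
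$$
e_n=\min\{e_n^{\rm ran},e_n^{\rm ada}\}.
$$

**Previous results.** Novak [9] proved $e_n^{\rm non}\le Cn^2e_n^{\rm ada}$. A lower bound of Kunsch [8] gives the corresponding estimate $e_{2n-1}^{\rm non}\le Cn^2e_n^{\rm ran}$. Krieg, Novak and Ullrich [6] reduced the possible gain in the order of convergence to $3/2$, and Ullrich's results [10] give $a_{2n-1}\le Cn^{3/2}e_n$. The best known result is due to Krieg, Novak and Ullrich [7, Theorem 1.1]:
$$
e^{\rm non}_{2n-1}\le a_{2n-1}\le 27\,n\,e_n,
\qquad\text{and}\qquad
a_{2n-1}\le \tfrac{27}{2}\sqrt n\,e_n\ \text{ if $Y$ is a Hilbert space.}
$$
As explained there, both factors are sharp up to logarithms. To my knowledge, the proof in [7] is the only previous one.

For $m\ge2$ put
$$
K_m=\sqrt{(m+1)(3m+1)(3m+2)},\qquad
\theta_m=\sqrt{m\Big(1+\frac1{m-1}\Big)^{m-1}}\le\sqrt{\mathrm e\,m}.
$$
Throughout, $\theta=1$ if $Y$ is a Hilbert space, and $\theta=\theta_m$ otherwise.

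**Theorem.** *For all integers $m>n\ge1$,*
$$
a_{m-1}\le\frac{\theta K_m}{m-n}\,e_n. \tag{1}
$$
*In particular, for every $n\ge 1$,*
$$
e^{\rm non}_{2n-1}\le a_{2n-1}\le 26\,n\,e_n,
\qquad\text{and}\qquad
a_{2n-1}\le 13\sqrt n\,e_n\ \text{ if $Y$ is a Hilbert space.} \tag{2}
$$

**What is new.** The contribution is the proof. The smaller constants and the free choice of $m$ are by-products. There are three steps.

1. If a set in $\mathbb R^m$ supports a $C^1$ probability density $p$, then $n$ measurements leave an error of at least $(m-n)/\int|\nabla p|$ on that set.
2. A simplex whose heights are all at least $h$ supports a density with $\int|\nabla p|\le K_m/h$.
3. Some contracted image of $S(F)$ contains such a simplex, for any $0<h<a_{m-1}/\theta$.

Steps 1 and 2 replace the volume and entropy estimates of [7]. Step 3 uses a determinant calculation from [7, 10], which we prove in full. The only outside tools are Hahn–Banach, Tonelli, Cauchy–Schwarz, and the formula for the integral of a monomial over a simplex.

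We write $|\cdot|$ for the Euclidean norm. A *contraction* is a linear map of norm at most one. A *height* of a simplex is the distance from a vertex to the affine hull of the other vertices.

## 2. Integration by parts

**Lemma 1.** *Let $p\ge0$ be a compactly supported $C^1$ function on $\mathbb R^m$. Let $A\colon\mathbb R^m\to\mathbb R^m$ be a deterministic algorithm with $n<m$ measurements, not necessarily measurable. If $g\colon\mathbb R^m\to[0,\infty]$ is a Borel function with $g(x)\ge|x-A(x)|\,|\nabla p(x)|$ for all $x$, then*
$$
(m-n)\int p\le\int g .
$$

*Proof.* We prove the following by induction on $k$. If $E\subset\mathbb R^m$ is an affine subspace of dimension $d>k$, and $A$ agrees on $E$ with an algorithm with $k$ measurements, then
$$
(d-k)\int_E p\le\int_E g, \tag{3}
$$
where the integrals are with respect to Lebesgue measure on $E$. The lemma is the case $E=\mathbb R^m$, $k=n$.

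Let $k=0$, so that $A$ is constant on $E$. Let $c$ be the orthogonal projection of this constant onto $E$. Then $|x-c|\le|x-A(x)|$ for $x\in E$. In orthonormal coordinates $t_1,\dots,t_d$ on $E$ with origin $c$, integration by parts gives $\int_Ep=-\int_Et_i\,\partial_ip$. Summing over $i$,
$$
d\int_Ep=-\int_E\langle x-c,\nabla p(x)\rangle\,dx\le\int_Eg .
$$

Let $k\ge1$, and let $L$ be the first functional used by the algorithm. It does not depend on the input. If $L$ is constant on $E$, this measurement can be omitted, and the induction hypothesis implies (3).

Otherwise, the level sets of $L$ cut $E$ into parallel hyperplanes $E_t$, which we index by signed distance $t\in\mathbb R$. On each $E_t$ the first answer is fixed, so $A$ agrees there with an algorithm with $k-1$ measurements. Since $(d-1)-(k-1)=d-k$, the induction hypothesis gives
$$
(d-k)\int_{E_t}p\le\int_{E_t}g\qquad\text{for every }t .
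$$
Integrating over $t$ gives (3) by Tonelli's theorem. Only $p$ and $g$ are integrated here, so no measurability of $A$ is needed. ∎

## 3. A density on a simplex

**Lemma 2.** *Let $\Delta\subset\mathbb R^m$ be an $m$-dimensional simplex whose heights are all at least $h>0$. There is a $C^1$ probability density $p$ on $\mathbb R^m$, vanishing outside $\Delta$, such that*
$$
\int|\nabla p|\le K_m/h .
$$

*Proof.* Let $\lambda_0,\dots,\lambda_m$ be the barycentric coordinates of $\Delta$, regarded as affine functions on $\mathbb R^m$, and put $v_j=\nabla\lambda_j$. Since $\sum_j\lambda_j=1$, and $1/|v_j|$ is the $j$th height,
$$
\sum_{j=0}^m v_j=0,\qquad |v_j|\le 1/h .
$$
Let $p$ be the probability density proportional to $\prod_{j=0}^m\max\{\lambda_j,0\}^2$. It is $C^1$ and vanishes outside $\Delta$. Its gradient is $2p\sum_jv_j/\lambda_j$ in the interior of $\Delta$, and zero elsewhere.

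Dirichlet's classical formula states that, for integers $k_j\ge0$,
$$
\int_\Delta\lambda_0^{k_0}\cdots\lambda_m^{k_m}
=m!\operatorname{vol}(\Delta)\,\frac{k_0!\cdots k_m!}{(m+k_0+\dots+k_m)!}.
$$
For the monomial $\prod_l\lambda_l^2$, the last fraction is $2^{m+1}/(3m+2)!$. For this monomial divided by $\lambda_i\lambda_j$, it is $(1+\delta_{ij})2^{m-1}/(3m)!$. Hence
$$
4\int_\Delta\frac{p}{\lambda_i\lambda_j}=(1+\delta_{ij})(3m+1)(3m+2).
$$
By Cauchy–Schwarz,
$$
\Big(\int|\nabla p|\Big)^2
\le\int_\Delta\frac{|\nabla p|^2}{p}
=(3m+1)(3m+2)\Big(\Big|\sum_jv_j\Big|^2+\sum_j|v_j|^2\Big)
\le\frac{K_m^2}{h^2}.\qquad∎
$$

## 4. A simplex with large heights

**Lemma 3.** *Let $m\ge2$ and $0<h<a_{m-1}/\theta$. There are $y_0,\dots,y_m\in S(F)$ and a contraction $B\colon Y\to\mathbb R^m$ such that $By_0,\dots,By_m$ are the vertices of an $m$-dimensional simplex whose heights are all at least $h$.*

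*Proof.* Write $a=a_{m-1}>0$. If $z\in Y$ and $P$ is a bounded operator on $Y$ of rank less than $m$, then $f\mapsto z+P(Sf-z)$ is an affine algorithm with $m-1$ measurements. Thus
$$
\sup_{y\in S(F)}\|(I-P)(y-z)\|\ge a. \tag{4}
$$

Let $D$ be the supremum of
$$
V=\big|\det\big(B(y_1-y_0),\dots,B(y_m-y_0)\big)\big|
$$
over all $y_0,\dots,y_m\in S(F)$ and all contractions $B\colon Y\to\mathbb R^m$. It is finite because $S(F)$ is bounded. Every finite-dimensional subspace of $Y$ is the range of a bounded projection, so (4) shows that $S(F)$ contains $m+1$ affinely independent points. Hence $D>0$ by Hahn–Banach. Since $\theta h/a<1$, we can fix $y_0,\dots,y_m$ and $B$ with
$$
V>\frac{\theta h}{a}\,D .
$$

The number $V$ is $m!$ times the volume of the image simplex, so it does not depend on the order of the vertices. It therefore suffices to bound the height $H$ at $By_m$. Put $u_j=y_j-y_0$ and $Z=\operatorname{span}\{u_1,\dots,u_{m-1}\}$. After a rotation of $\mathbb R^m$, we have $B(Z)=\mathbb R^{m-1}\times\{0\}$. Let $B_0$ consist of the first $m-1$ coordinates of $B$. Then
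$$
V=V_0H,\qquad\text{where } V_0=|\det(B_0u_1,\dots,B_0u_{m-1})| .
$$

Choose a bounded projection $P$ onto $Z$ and weights $\alpha,\beta$ as follows.

- If $Y$ is a Hilbert space, let $P$ be the orthogonal projection, and let $\alpha=\beta=1$.
- Otherwise, let $P=(B_0|_Z)^{-1}B_0$, $\alpha=\sqrt{1-1/m}$ and $\beta=\sqrt{1/m}$.

In both cases $\alpha^{m-1}\beta=1/\theta$.

Take any $y\in S(F)$ with $r=(I-P)(y-y_0)\ne0$. Choose $\ell\in Y'$ with $\|\ell\|=1$ and $\ell(r)=\|r\|$, and put
$$
\widetilde B=(\alpha B_0P,\ \beta\ell)\colon Y\to\mathbb R^m .
$$
This is a contraction. In the Hilbert case this follows from Pythagoras, since $\ell=\langle\,\cdot\,,r/\|r\|\rangle$ and $r\perp Z$. In the other case it follows from $B_0P=B_0$ and $\alpha^2+\beta^2=1$.

Now replace $y_m$ by $y$ and $B$ by $\widetilde B$ in the determinant. Since $y-y_0-r\in Z$, column operations turn the last column into $\widetilde Br=(0,\beta\|r\|)$. Therefore
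$$
D\ge|\det(\widetilde Bu_1,\dots,\widetilde Bu_{m-1},\widetilde Br)|
=\alpha^{m-1}\beta\,V_0\|r\|=V_0\|r\|/\theta .
$$
Taking the supremum over $y$ and using (4), we get $D\ge V_0a/\theta$. Hence
$$
H=\frac{V}{V_0}>\frac{\theta h}{a}\cdot\frac{D}{V_0}\ge h .\qquad∎
$$

## 5. Proof of the theorem

We may assume $a_{m-1}>0$. Fix $0<h<a_{m-1}/\theta$. Take $B$ and points $y_j=Sf_j$, $f_j\in F$, from Lemma 3. Let $\Delta$ be the simplex with vertices $BSf_j$, and take the density $p$ from Lemma 2.

Let $J\colon\mathbb R^m\to X$ be the affine map that sends each vertex $BSf_j$ to $f_j$. Then $BSJx=x$ for all $x$, and $J(\Delta)\subset F$ by convexity.

If $A$ is a deterministic algorithm on $X$ with $n$ measurements, then $B\circ A\circ J$ is one on $\mathbb R^m$. Indeed, each measurement of $Jx$ is a known constant plus a linear functional of $x$. Since $B$ is a contraction,
$$
|x-BA(Jx)|\le\|SJx-A(Jx)\| . \tag{5}
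$$

We claim that every deterministic or randomized algorithm with $n$ measurements and error $\varepsilon<\infty$ satisfies
$$
m-n\le\varepsilon\int|\nabla p| . \tag{6}
$$
For a deterministic algorithm $A$, apply Lemma 1 to $B\circ A\circ J$ with $g=\varepsilon|\nabla p|$. This $g$ is admissible by (5), because $J(\Delta)\subset F$ and $\nabla p=0$ outside $\Delta$.

For a randomized algorithm, apply Lemma 1 to each $B\circ A_\omega\circ J$ with $g(x)=\|SJx-A_\omega(Jx)\|\,|\nabla p(x)|$. Taking expectations and using Tonelli's theorem gives
$$
m-n\le\int_\Delta\mathbb E\|SJx-A_\omega(Jx)\|\;|\nabla p(x)|\,dx\le\varepsilon\int|\nabla p| .
$$

By (6) and Lemma 2, $h\le K_m\varepsilon/(m-n)$. Take the infimum over algorithms and let $h\uparrow a_{m-1}/\theta$. This proves (1).

For $m=2n$, the factor in (1) equals $\theta\sqrt{n\,q_n}$, where
$$
q_n=\Big(2+\frac1n\Big)\Big(6+\frac1n\Big)\Big(6+\frac2n\Big)\le3\cdot7\cdot8<13^2 .
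$$
This gives $13\sqrt n$ for Hilbert targets. Since $\theta_2=2$, it also gives the factor $26$ for general $Y$ and $n=1$. For $n\ge2$ we have $q_n\le q_2<114$, so the factor is at most $\sqrt{2\mathrm e\cdot114}\;n<25n$. This proves (2). ∎

**Remark (less oversampling).** The product $\theta K_m$ increases with $m$. So (1) and the last computation also give, for $1\le k\le n$,
$$
a_{n+k-1}\le\frac{26\,n^2}{k}\,e_n,
$$
with $13\,n^{3/2}/k$ in place of $26\,n^2/k$ for Hilbert targets. Thus any fixed proportion of extra measurements suffices for factors of order $n$ and $\sqrt n$.

## 6. Comparison with the earlier proof, and credit

Both proofs start from a contracted simplex of almost maximal volume. They then differ as follows.

| Task | Proof in [7] | This proof |
|---|---|---|
| Using maximality of the simplex | Telescoping determinants in dimensions $n,\dots,2n$, singular values, Cauchy–Binet | One exchange of a vertex |
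| Handling adaption | Measurable Gram–Schmidt along information paths, conditional distributions | Slicing by the first functional |
| Bounding the error | Min–max principle, volumes of sections and balls, an entropy inequality | Integration by parts |
| Nonmeasurable algorithms | A separate argument using Brunn–Minkowski | The same Lemma 1 |
| Computing the constant | Moments of the simplex and an appendix of Stirling estimates | Moments of the simplex and the arithmetic in Section 5 |

The quantity $D$ and the weighted contraction $\widetilde B$ in Lemma 3 come from [7, Section 2], which builds on [10, Lemma 4]. Exchanging one vector of a maximal configuration is the classical argument behind Auerbach's lemma and maximal-volume matrix approximation [4].

Integrating by parts against a smooth prior is the idea behind the van Trees inequality in statistics; see [3]. Lemma 1 applies it to exact adaptive measurements. Averaging a randomized algorithm over a fixed input distribution is Bakhvalov's method [2]. Here that distribution has density proportional to $|\nabla p|$ rather than $p$. This is why the argument bounds the mean error, and not only the root mean square error.

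Using a squared product density to make $\int|\nabla p|$ small is familiar, for the cube, from work on "spherical cubes" [5, 1]. For the uniform distribution on a regular simplex of height $h$, the corresponding quantity is the surface-to-volume ratio $m(m+1)/h$. Lemma 2 improves this by a factor of order $\sqrt m$, which is the saving needed to pass from $n^{3/2}$ to $n$.

## References

[1] N. Alon and B. Klartag, Economical toric spines via Cheeger's inequality, *J. Topol. Anal.* 1 (2009), 101–111.

[2] N. S. Bakhvalov, On the approximate calculation of multiple integrals (in Russian), *Vestnik Moskov. Univ. Ser. Mat. Mekh. Astron. Fiz. Khim.* 4 (1959), 3–18.

[3] R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cramér–Rao bound, *Bernoulli* 1 (1995), 59–79.

[4] S. A. Goreinov and E. E. Tyrtyshnikov, The maximal-volume concept in approximation by low-rank matrices, *Contemp. Math.* 280 (2001), 47–51.

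[5] G. Kindler, R. O'Donnell, A. Rao and A. Wigderson, Spherical cubes and rounding in high dimensions, *Proc. 49th IEEE FOCS* (2008), 189–198.

[6] D. Krieg, E. Novak and M. Ullrich, On the power of adaption and randomization, arXiv:2406.07108.

[7] D. Krieg, E. Novak and M. Ullrich, On the power of adaption and randomization 2: Non-symmetric convex sets, arXiv:2610.33733.

[8] R. J. Kunsch, *High-Dimensional Function Approximation: Breaking the Curse with Monte Carlo Methods*, dissertation, 2017, arXiv:1704.08213.

[9] E. Novak, The adaption problem for nonsymmetric convex sets, *J. Approx. Theory* 82 (1995), 123–134.

[10] M. Ullrich, On bounds between all s-numbers and widths of convex sets, arXiv:2608.05024.
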